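\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator\exc{exc}
\DeclareMathOperator\maj{maj}
\renewcommand{\S}{\mathfrak{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Unimodality of signed binomial-Eulerian polynomials]
{A short proof of the unimodality of the signed binomial-Eulerian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lin, Wang and Zeng that the $q$-binomial-Eulerian polynomials are palindromic and unimodal at $q=-1$. We rearrange their generating function so that both properties can be read off whenever the $q$-factorials are positive, and then let $q$ tend to $-1$. The argument needs no recursion, sign-balance identity or continued fraction, and it treats even and odd degrees together. It proves the theorem for every real $q\geq-1$, and this range is best possible.
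\end{abstract}

\maketitle

\section{Introduction}

For a permutation $\pi=\pi_1\cdots\pi_n$ in the symmetric group $\S_n$, write
\[
\exc(\pi):=|\{i\colon \pi_i>i\}|
\quad\text{and}\quad
\maj(\pi):=\sum_{i\colon\pi_i>\pi_{i+1}}i
\]
for its \emph{excedance number} and its \emph{major index}. These statistics define the \emph{$(\maj,\exc)$-Eulerian polynomials}
\[
A_n(t,q):=\sum_{\pi\in\S_n}t^{\exc(\pi)}q^{\maj(\pi)-\exc(\pi)},
\qquad A_0(t,q):=1.
\]
We use the notation $[n]_x:=1+x+\cdots+x^{n-1}$, with $[0]_x:=0$, and
\[
[n]_q!:=\prod_{i=1}^n[i]_q,\qquad
\qbin{n}{m}_q:=\frac{[n]_q!}{[m]_q!\,[n-m]_q!},\qquad
\exp_q(z):=\sum_{n\geq0}\frac{z^n}{[n]_q!}.
\]
The $q$-analog of Euler's formula due to Shareshian and Wachs~\cite{sw1,sw2} reads
\begin{equation}\label{eq:sw}
\sum_{n\geq0}A_n(t,q)\frac{z^n}{[n]_q!}
=\frac{(1-t)\exp_q(z)}{\exp_q(tz)-t\exp_q(z)}.
\end{equation}
This is also the starting point~\cite[Eq.~(1.1)]{lwz} of Lin, Wang and Zeng, with $z$ replaced by $(1-q)z$. It is the only result that our proof quotes.

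The \emph{$q$-binomial-Eulerian polynomials} of~\cite{sw2} are
\begin{equation}\label{eq:def}
\tilde{A}_n(t,q):=1+t\sum_{m=1}^n\qbin{n}{m}_qA_m(t,q)\in\mathbb{Z}[t,q].
\end{equation}
At $q=1$ they become the $h$-polynomials of the dual stellohedra~\cite[Section~10.4]{prw}. At $q=-1$ they are called the \emph{signed binomial-Eulerian polynomials}. For example,
\begin{align*}
\tilde{A}_2(t,q)&=1+(2+q)t+t^2,\\
\tilde{A}_6(t,-1)&=1+7t+19t^2+25t^3+19t^4+7t^5+t^6.
\end{align*}

A real polynomial $h_0+h_1t+\cdots+h_nt^n$ of degree $n$ is \emph{palindromic} if $h_i=h_{n-i}$ for every $i$. It is \emph{unimodal} if its coefficients weakly increase up to some index and weakly decrease from there on. The main result of~\cite{lwz}, Theorem~1.3 there, is the following.

\begin{theorem}[Lin, Wang and Zeng]\label{thm:lwz}
If $n\geq1$, then $\tilde{A}_n(t,-1)$ is palindromic and unimodal.
\end{theorem}

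The proof in~\cite{lwz} separates the two parities of $n$. A quadratic recursion for $\tilde{A}_n(t,q)$ reduces odd $n$ to even $n$, and a sign-balance identity for $A_n(t,q)$ expresses $\tilde{A}_{2m}(t,-1)$ through the classical Eulerian polynomials. The resulting sum is handled by a continued fraction of Zeng and the Jacobi--Rogers formula. We know of no other proof in the literature.

We obtain Theorem~\ref{thm:lwz} as the endpoint of a statement about real $q$.

\begin{theorem}\label{thm:main}
Let $q\geq-1$ be real and let $n\geq1$. Then $\tilde{A}_n(t,q)$ is a palindromic and unimodal polynomial in $t$ of degree $n$, with positive coefficients.
\end{theorem}

The example $\tilde{A}_2(t,q)$ shows that unimodality fails for every $q<-1$. For $q\geq0$, Theorem~\ref{thm:main} is a consequence of the $q$-$\gamma$-positivity proved in~\cite{sw2}. That route is closed for negative $q$, since $\tilde{A}_2(t,q)=(1+t)^2+qt$ then has a negative $\gamma$-coefficient. We use instead the following form of the generating function.

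\begin{theorem}\label{thm:gf}
Define the formal power series
\[
U:=\sum_{n\geq0}[n+1]_t\frac{z^n}{[n]_q!},\quad
V:=\sum_{n\geq1}[n]_t\frac{z^n}{[n]_q!},\quad
D:=\sum_{n\geq2}t[n-1]_t\frac{z^n}{[n]_q!}.
\]
Then
\begin{equation}\label{eq:gf}
\sum_{n\geq0}\tilde{A}_n(t,q)\frac{z^n}{[n]_q!}=U+\frac{tV^2}{1-D}.
\end{equation}
\end{theorem}

Reading unimodality off a series with denominator $1-D$ is the method of Shareshian and Wachs for $A_n(t,q)$; see~\cite[Appendix~C]{sw3}. In~\cite[Section~3]{sw2} they also apply it to the symmetric function version of $\tilde{A}_n(t,q)$, in a form that specializes to $\exp_q(z)\exp_q(tz)/(1-D)$. The coefficient of $z^2/[2]_q!$ in that numerator is $1+(1+q)t+t^2$, which is not unimodal when $q<0$. Splitting off $U$ removes this obstacle.

We claim no priority for~\eqref{eq:gf} as an identity. Given~\eqref{eq:sw}, it is equivalent to the formula
\[
\tilde{A}_n(t,q)=1+t\sum_{j=0}^{n-1}\qbin{n}{j}_q[n-j]_t\,A_j(t,q),
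\]
which Liao~\cite[Theorem~1.3 and Corollary~1.4]{liao} obtained from the augmented Chow rings of subspace lattices. The case $q=1$ is due to Ferroni, Matherne, Stevens and Vecchi~\cite[Theorem~1.9]{fmsv}. Expansions of the same shape, and a general unimodality criterion, appear in the theory of Chow functions; see~\cite[Theorem~1.1]{fmv} and~\cite[Sections~2--3]{bv}. The contribution of this note is a derivation in a few lines that needs none of this theory, together with the observation that the formula settles the signed case.

Section~\ref{sec:gf} derives Theorem~\ref{thm:gf}, and Section~\ref{sec:uni} deduces Theorems~\ref{thm:lwz} and~\ref{thm:main} from it. The last section records two by-products, which the proof does not use.

\section{The generating function of the $q$-binomial-Eulerian polynomials}
\label{sec:gf}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:gf}}]
Put $E:=\exp_q(z)$. For $n\geq1$ we have $[n]_t=1+t[n-1]_t$ and $t^n-t=-(1-t)\,t[n-1]_t$. Comparing coefficients therefore gives
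\[
U=E+tV,\qquad E=V+(1-D),\qquad \exp_q(tz)-tE=(1-t)(1-D).
\]
Thus~\eqref{eq:sw} says that
\[
\sum_{m\geq1}A_m(t,q)\frac{z^m}{[m]_q!}=\frac{E}{1-D}-1=\frac{V}{1-D},
\]
and the definition~\eqref{eq:def} yields
\[
\sum_{n\geq0}\tilde{A}_n(t,q)\frac{z^n}{[n]_q!}
=E+\frac{tVE}{1-D}
=E+tV+\frac{tV^2}{1-D}
=U+\frac{tV^2}{1-D}.\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{thm:lwz} and~\ref{thm:main}}
\label{sec:uni}

For $d\geq0$, let $\cU_d$ be the set of real polynomials $\sum_{i=0}^dh_it^i$ such that
\[
h_i=h_{d-i}\ \text{ for all $i$}
\qquad\text{and}\qquad
0\leq h_0\leq h_1\leq\cdots\leq h_{\lfloor d/2\rfloor}.
\]
This set is closed under sums, nonnegative multiples and coefficientwise limits. Moreover, $[d+1]_t\in\cU_d$ and $t\,\cU_d\subseteq\cU_{d+2}$. The next fact is classical (cf.~\cite[Proposition~1]{st}), and we include its proof.

\begin{lemma}\label{lem:prod}
If $f\in\cU_d$ and $g\in\cU_e$, then $fg\in\cU_{d+e}$.
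\end{lemma}

\begin{proof}
With $h_{-1}:=0$, an element $\sum_ih_it^i$ of $\cU_d$ equals the nonnegative combination $\sum_{i\leq d/2}(h_i-h_{i-1})\,t^i[d+1-2i]_t$. So it suffices to check that $[a+1]_t[b+1]_t\in\cU_{a+b}$ for $a,b\geq0$. This holds because, for $0\leq j\leq a+b$, the coefficient of $t^j$ in this product is $1+\min\{a,b,j,a+b-j\}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorems~\ref{thm:lwz} and~\ref{thm:main}}]
Call a power series in $z$ \emph{good} if, for every $n$, its coefficient of $z^n$ lies in $\cU_n$. By Lemma~\ref{lem:prod}, sums and products of good series are good.

Fix a real $q>-1$. Then $[i]_q>0$ for all $i\geq1$, so every $[n]_q!$ is positive. The series $U$, $D$ and $tV^2$ are good, since
\[
[n+1]_t\in\cU_n,\qquad t[n-1]_t\in\cU_n,\qquad t[a]_t[b]_t\in\cU_{a+b}\quad(a,b\geq1).
\]
As $D$ has no constant term, the series $U+tV^2(1+D+D^2+\cdots)$ is good as well. By~\eqref{eq:gf}, this means that $\tilde{A}_n(t,q)\in\cU_n$.

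The coefficients of $\tilde{A}_n(t,q)$ are polynomials in $q$, so letting $q$ decrease to $-1$ gives $\tilde{A}_n(t,-1)\in\cU_n$. Finally, the constant term of $\tilde{A}_n(t,q)$ is $1$ by~\eqref{eq:def}. Hence, for all $q\geq-1$, the degree is exactly $n$ and all coefficients are at least $1$.
\end{proof}

\section{Closing remarks}

Extracting the coefficient of $z^n/[n]_q!$ from~\eqref{eq:gf} gives
\begin{equation}\label{eq:explicit}
\tilde{A}_n(t,q)=[n+1]_t+\sum_{r\geq2}\ \sum_{k_1,\ldots,k_r}
\qbin{n}{k_1,\ldots,k_r}_q\,t^{r-1}[k_1]_t[k_2]_t\prod_{i=3}^r[k_i-1]_t.
\end{equation}
Here the inner sum runs over $k_1+\cdots+k_r=n$ with $k_1,k_2\geq1$ and $k_3,\ldots,k_r\geq2$, and the $q$-multinomial coefficient is $[n]_q!/\prod_i[k_i]_q!$. Each polynomial in $t$ that multiplies such a coefficient lies in $\cU_n$. For $n=6$ and $q=-1$, only the compositions $(2,4)$, $(4,2)$ and $(2,2,2)$ contribute, and we find
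\[
\tilde{A}_6(t,-1)=[7]_t+6t\,[2]_t[4]_t+6t^2\,[2]_t^2,
\]
in agreement with the value in the introduction.

Formula~\eqref{eq:explicit} also extends Theorem~\ref{thm:lwz} to other roots of unity. Let $\omega$ be a primitive $d$th root of unity, $d\geq2$. The $q$-Lucas theorem (see~\cite{de}) states that
\[
\qbin{ad+u}{bd+v}_\omega=\binom{a}{b}\qbin{u}{v}_\omega
\qquad(a,b\geq0,\ 0\leq u,v<d),
\]
where a coefficient is zero if its lower index exceeds its upper one. Suppose that $n\equiv0$ or $1\pmod d$. Then $\qbin{n}{k}_\omega$ is a nonnegative integer, and it vanishes unless $n-k\equiv0$ or $1\pmod d$. By induction on $r$, every $q$-multinomial coefficient in~\eqref{eq:explicit} is a nonnegative integer at $q=\omega$. Hence $\tilde{A}_n(t,\omega)\in\cU_n$ for these $n$. For $d=2$ the congruence is no restriction. Related evaluations at roots of unity arise in cyclic sieving; see~\cite{ssw,liao2}.

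Lin, Wang and Zeng conjecture that $\tilde{A}_n(t,-1)$ is even log-concave~\cite[Conjecture~5.2]{lwz}. Sums do not preserve log-concavity, so the argument above does not decide this.

\begin{thebibliography}{99}

\bibitem{bv}
P.~Br\"and\'en and L.~Vecchi,
Chow polynomials of totally nonnegative matrices and posets,
arXiv:2509.17852.

\bibitem{de}
J.~D\'esarm\'enien,
Un analogue des congruences de Kummer pour les $q$-nombres d'Euler,
European J. Combin. \textbf{3} (1982), 19--28.

\bibitem{fmsv}
L.~Ferroni, J.P.~Matherne, M.~Stevens and L.~Vecchi,
Hilbert--Poincar\'e series of matroid Chow rings and intersection cohomology,
Adv. Math. \textbf{449} (2024), 109733; arXiv:2212.03190.

\bibitem{fmv}
L.~Ferroni, J.P.~Matherne and L.~Vecchi,
Chow functions for partially ordered sets,
arXiv:2411.04070.

\bibitem{liao}
H.-C.~Liao,
Chow rings and augmented Chow rings of uniform matroids and their $q$-analogs,
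arXiv:2406.19660.

\bibitem{liao2}
H.-C.~Liao,
Stembridge codes, permutahedral varieties, and their extensions,
arXiv:2403.10577.

\bibitem{lwz}
Z.~Lin, D.G.L.~Wang and J.~Zeng,
Around the $q$-binomial-Eulerian polynomials,
European J. Combin. \textbf{78} (2019), 105--120; arXiv:1812.09098.

\bibitem{prw}
A.~Postnikov, V.~Reiner and L.~Williams,
Faces of generalized permutohedra,
Doc. Math. \textbf{13} (2008), 207--273.

\bibitem{ssw}
B.~Sagan, J.~Shareshian and M.L.~Wachs,
Eulerian quasisymmetric functions and cyclic sieving,
Adv. in Appl. Math. \textbf{46} (2011), 536--562.

\bibitem{sw1}
J.~Shareshian and M.L.~Wachs,
Eulerian quasisymmetric functions,
Adv. Math. \textbf{225} (2010), 2921--2966.

\bibitem{sw3}
J.~Shareshian and M.L.~Wachs,
Chromatic quasisymmetric functions,
Adv. Math. \textbf{295} (2016), 497--551; arXiv:1405.4629.

\bibitem{sw2}
J.~Shareshian and M.L.~Wachs,
Gamma-positivity of variations of Eulerian polynomials,
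J. Comb. \textbf{11} (2020), 1--33; arXiv:1702.06666.

\bibitem{st}
R.P.~Stanley,
Log-concave and unimodal sequences in algebra, combinatorics, and geometry,
Ann. New York Acad. Sci. \textbf{576} (1989), 500--535.

\end{thebibliography}

\end{document}
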